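\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathbb Y}
\newcommand{\sm}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\ed}{\hfill $\blacksquare$}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\title[Three-page encoding of spatial graphs]
{A short proof of the three-page encoding theorem for spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57M15, 57K10, 20M05}
\keywords{Spatial graph, rigid isotopy, three-page embedding,
 encoding semigroup, graph tangle}

\begin{document}

\begin{abstract}
Kurlin found a finitely presented semigroup $RSG_n$ whose center classifies
spatial graphs with vertices of degree $\leq n$ up to rigid isotopy.
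We give a short proof of this classification for the original presentation,
and of its non-rigid version. Every Reidemeister move is read off from a formula
that slides a tangle from one page of a book to another. Two families of
defining relations turn out to be redundant. The linear algorithm in Kurlin's
theorem recognizes the words that are codes of graphs. For arbitrary words
we show that centrality is decidable, and at least as hard as unknot recognition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and previous results}
A graph in $\R^3$ can be pushed into three half-planes with a common boundary
line. Its intersections with this line then spell a word. One would like
to describe isotopies of graphs by finitely many replacements of subwords.

In 1999--2000 Dynnikov did this for links \cite{Dy1,Dy2}, and he also treated
books with more pages \cite{Dy3}. The method was extended to 3-valent graphs by
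Kurlin \cite{Ku1}, and to singular knots by Kurlin and Vershinin \cite{KV}.
In 2004 Kurlin settled the case of arbitrary degrees \cite{Ku2}.
A linear algorithm producing the word from a Gauss code is given in \cite{KS}.

The proofs in \cite{KV,Ku2} translate a Turaev-type presentation of tangles
\cite{Tu} into words. The difficulty is to deduce the infinitely many translated
relations from the finitely many defining ones. In \cite[Section~6]{Ku2} this
takes 25 auxiliary families of identities, an induction on the depth of bracket
expressions, and a calculation for each relation. We replace these steps by
a short centralizer argument (Claim~\ref{shift}) and a sliding formula
(Claim~\ref{slide}). No result of the papers on three-page embeddings is assumed,
not even for links.

Several ideas are borrowed. The passage to ordinary tangles, the words for
elementary tangles, and the use of nested caps to study the center come from
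\cite{Dy2,KV,Ku2}. Claim~\ref{basic} condenses calculations from
\cite[Claim~1]{Ku2}. A crossing already appears as a commutator in
Dynnikov's two-generator presentation of the group of units \cite{Dy2}.
Claim~\ref{shift} is in the spirit of the usual derivation of a finite
presentation of Thompson's group $F$ \cite{CFP}.

\subsection{Basic definitions}
Fix $n\geq2$. All embeddings and isotopies are piecewise linear.
\smallskip

{\bf Definition 1} (\emph{spatial graphs, isotopies}).
A \emph{spatial $n$-graph} is a finite non-oriented graph in $\R^3$ whose
vertices have degrees between $2$ and $n$. It may be disconnected or empty and may
have loops and multiple edges. Vertices of degree 2 are ignored. The edges at each
vertex start inside a small flat disk; a disk folded along a line is understood
to be unfolded. An ambient isotopy is \emph{rigid} if it carries these disks
along. For a \emph{non-rigid} isotopy nothing is required of the disks.
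\ed
\smallskip

{\bf Definition 2} (\emph{the semigroups $RSG_n$ and $NSG_n$} \cite{Ku2}).
The letters are $a_i,b_i,c_i,d_i,x_{m,i}$, where $i\in\Z_3$ and $3\leq m\leq n$.
An odd $m$ is written as $2p-1$ and an even one as $2q$.
Put $D_{k,i}=d_i^kd_{i+1}^kd_{i-1}^k$. The monoid $RSG_n$ has the relations
$$\begin{array}{rl}
(1)& d_0d_1d_2=1;\\[2pt]
(2)& b_id_i=d_ib_i=1;\\[2pt]
(3)& a_i=a_{i+1}d_{i-1},\quad b_i=a_{i-1}c_{i+1},\quad
     c_i=b_{i-1}c_{i+1},\quad d_i=a_{i+1}c_{i-1};\\[2pt]
(4)& x_{2p-1,i-1}=d_{i-1}^{p-1}x_{2p-1,i}d_{i+1}b_{i-1}^{p-2},\quad
     x_{2q,i-1}=d_{i-1}^{q-2}b_{i+1}x_{2q,i}d_{i+1}b_{i-1}^{q-2};\\[2pt]
(5)& u=a_iuc_i\ \mbox{ for }\
     u\in\{x_{2p-1,i}d_i^{p-1},\ b_i^{p-1}x_{2p-1,i}b_i\};\\[2pt]
(6)& u=a_iuc_i\ \mbox{ for }\
     u\in\{d_ix_{2q,i}d_i^{q-1},\ b_i^{q-1}x_{2q,i}b_i\};\\[2pt]
(7)& (d_ic_i)v=v(d_ic_i)\ \mbox{ for }\
     v\in\{c_{i+1},\ b_id_{i+1}d_i,\ x_{m,i+1}\};\\[2pt]
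(8)& uv=vu\ \mbox{ for }\
     u\in\{a_ib_i,\ b_{i-1}d_id_{i-1}b_i,\ x_{2p-1,i}b_i,\ d_ix_{2q,i}b_i\},\\
   & \hspace{24mm}
     v\in\{a_{i+1},\ b_{i+1},\ c_{i+1},\ b_id_{i+1}d_i,\ x_{m,i+1}\};\\[2pt]
(9)& (x_{2p-1,i}b_i)D_{p,i}=D_{p-1,i}(x_{2p-1,i}b_i);\\[2pt]
(10)& (d_ix_{2q,i}b_i)D_{q,i}=D_{q,i}(d_ix_{2q,i}b_i).
\end{array}$$
The monoid $NSG_n$ has the relations (1)--(8) and
$$(9')\qquad x_{m,i}b_iD_{2,i}=x_{m,i}b_i.\eqno{\blacksquare}$$

\subsection{Main results}
Certain words, called \emph{balanced}, describe graphs in the book with three
pages; see Definition~3. A balanced word, and the element it represents,
\emph{encodes} every graph isotopic to the one it describes.
The next statements are those of \cite[Theorems~1--2]{Ku2}, with one
reservation explained after them.
\smallskip

{\bf Theorem 1a.} Every spatial $n$-graph has a code in $RSG_n$.
\smallskip

{\bf Theorem 1b.} Let $w_G,w_H\in RSG_n$ encode graphs $G,H$. Then $w_G=w_H$
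if and only if $G$ and $H$ are rigidly isotopic.
\smallskip

{\bf Theorem 1c.} The elements of $RSG_n$ that encode graphs are exactly
the central ones. Whether a word is balanced can be decided in linear time.
\smallskip

{\bf Theorem 2.} Theorems 1a--1c hold for $NSG_n$ and non-rigid isotopy.
\smallskip

The reservation concerns the algorithm. In \cite{Ku2} it is announced as a
linear test for centrality, but the procedure given there tests whether a word is
balanced. These are different questions: the word $b_0d_0$ represents $1$ and
is not balanced. \emph{We do not prove that centrality of an arbitrary word can be
tested in linear time}, and the argument of \cite{Ku2} does not prove it either.
Proposition~\ref{alg} shows that such a test would recognize the unknot
in linear time. It also gives a test for centrality with no time bound.

Our proof has the following by-product.
\smallskip

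{\bf Corollary 1.} The relations (9)--(10) follow from (1)--(8).

\subsection{The content of the paper}
Section~2 turns words into tangles, and Section~3 turns diagrams into words.
The theorems are deduced in Section~4 from Lemmas~\ref{inv} and~\ref{str}.
Section~5 contains the algebra that proves these lemmas and Corollary~1.
Section~6, on algorithms, is not used elsewhere.

From now on $S$ is either $RSG_n$ or $NSG_n$, and ``isotopy'' means rigid or
non-rigid isotopy accordingly. The proofs remain valid if the
degrees $m$ are restricted to any given set.

\section{A geometric interpretation of the semigroups}

\subsection{Reidemeister moves for graph tangles}
A \emph{tangle} is a graph in a horizontal layer that is as in Definition~1,
except that it may have finitely many ends on the two boundary planes.
Isotopies of tangles fix these planes.
\smallskip

{\bf The Reidemeister theorem for graphs} \cite{Kau,Ya}.
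Diagrams of rigidly isotopic tangles are related by plane isotopies,
the classical moves R1--R3, and two more moves:

R4: a strand passes over or under a vertex;

R5: a vertex is turned over, so that the edges above it and the edges below it
acquire opposite half twists.

\noindent
For non-rigid isotopy one adds

R6: a crossing of two adjacent edges next to their vertex is created or removed.
\smallskip

In R4 and R5 we allow any division of the edges into upper and lower ones.
The theorem is usually stated for graphs without ends. Its proof is local
and is the same when ends are fixed.

\subsection{The tangle of a word}
The book $\Y$ consists of three vertical \emph{pages} $P_0,P_1,P_2$, which cross
the layer and share a vertical \emph{axis}. The page $P_0$ is to the right of the
axis, $P_1$ is to the left, and $P_2$ points to the reader.
A letter stands for a point of the axis with the following arcs attached.
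$$\begin{array}{c|l|l}
 &\mbox{arcs going up}&\mbox{arcs going down}\\ \hline
a_i&\mbox{none}&\mbox{one in }P_{i-1},\mbox{ one in }P_{i+1}\\
b_i&\mbox{one in }P_{i-1}&\mbox{one in }P_{i+1}\\
c_i&\mbox{one in }P_{i-1},\mbox{ one in }P_{i+1}&\mbox{none}\\
d_i&\mbox{one in }P_{i+1}&\mbox{one in }P_{i-1}\\
x_{2p-1,i}&p-1\mbox{ in }P_{i+1}&\mbox{one in }P_{i-1},\ p-1\mbox{ in }P_{i+1}\\
x_{2q,i}&\mbox{one in }P_{i-1},\ q-1\mbox{ in }P_{i+1}&
 \mbox{one in }P_{i-1},\ q-1\mbox{ in }P_{i+1}
\end{array}$$
The disk of the vertex $x_{m,i}$ lies in $P_{i-1}\cup P_{i+1}$.
\smallskip

{\bf Definition 3} (\emph{the tangle $\Ga_\nu(w)$, balanced words}).
A \emph{state} is a triple $\nu=(\nu_0,\nu_1,\nu_2)$ of non-negative integers.
Start $\nu_i$ strands at the top of $P_i$, at distances $1,\dots,\nu_i$ from the
axis, and read a word $w$ downwards. In each page, the upper arcs of a letter
absorb the strands nearest to the axis, and its lower arcs become the new nearest
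strands. If the strands never run short, $w$ is \emph{readable from $\nu$}.
We then obtain a tangle $\Ga_\nu(w)$, whose bottom ends form a state $\nu+\de(w)$.
The word is \emph{balanced} if it is readable from $0$ and $\de(w)=0$.
In this case it describes the spatial graph $\Ga_0(w)$.
\ed
\smallskip

The graphs $\Ga_0(w)$ are the three-page embeddings of \cite{Ku2}.
Every word is readable from all large states, and
$\de(w)=(\de_0,\de_1,\de_2)$ does not depend on $\nu$.

Write $u\approx v$ if $\Ga_\nu(u)$ and $\Ga_\nu(v)$ are isotopic, where both
words are readable from $\nu$. The choice of $\nu$ does not matter. Indeed,
increasing $\nu$ adds \emph{outer strands}, which descend outside a cylinder
containing the old tangle. An isotopy of the old tangle can be confined to this
cylinder, and conversely outer strands can be erased from any isotopy.
It follows that $\approx$ is an equivalence compatible with products.

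\subsection{Scheme for the proof}
We show that $u=v$ in $S$ if and only if $u\approx v$.
To an ordinary tangle diagram we assign a word that draws it
(Lemma~\ref{draw}). The defining relations are isotopies (Lemma~\ref{sound}).
Conversely, isotopic diagrams give equal elements (Lemma~\ref{inv}), and every
element comes from a diagram up to invertible factors (Lemma~\ref{str}).

\section{Sliced diagrams and three-page embeddings}

\subsection{The word of a diagram}
Put $r=d_2$ and $s=b_1$, and write $r^{-1},s^{-1}$ for the letters $b_2,d_1$.
Thus $r$ moves a strand from $P_0$ to $P_1$, and $s$ moves one from $P_0$ to $P_2$.
The relations (1)--(2) say that these are indeed inverses and that
$$d_0=r^{-1}s,\qquad b_0=s^{-1}r.$$
Let $\rho$ be the automorphism of $S$ that lowers every index $i$ by one, so that
$$\rho(r)=s^{-1},\qquad \rho(s)=b_0,\qquad \rho^{-1}(s)=r^{-1}.$$

{\bf Definition 4} (\emph{elementary words, sliced diagrams}).
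A diagram has \emph{type} $(k,l)$ if it has $k$ top ends and $l$ bottom ends.
The elementary diagrams and their \emph{elementary words} are:
$$\begin{array}{lll}
\mbox{cap}&\eta=a_2b_2&\mbox{of type }(0,2),\\
\mbox{cup}&\xi=d_2c_2&\mbox{of type }(2,0),\\
\mbox{crossings}&\sm=srs^{-1}r^{-1},\ \ \sm^{-1}=rsr^{-1}s^{-1}&\mbox{of type }(2,2),\\
\mbox{odd vertices}&\la=x_{2p-1,2}b_2&\mbox{of type }(p-1,p),\\
\mbox{even vertices}&\la=d_2x_{2q,2}b_2&\mbox{of type }(q,q).
\end{array}$$
In $\sm$ the strand starting at the top left is the overpass. A \emph{slice} is an
elementary diagram $f$ with $j\geq0$ strands on its left and $j'\geq0$ on its right.
Its word is $f_j=r^jfr^{-j}$. A \emph{sliced diagram} $A$ is a stack of slices,
and $\ph(A)$ is the product of their words from top to bottom.
\ed
\smallskip

Every diagram can be sliced after a plane isotopy. Adding a strand on the right
of $A$ does not change $\ph(A)$. Adding one on the left changes it, in $S$, to
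$r\ph(A)r^{-1}$. We draw sliced diagrams on the page $P_0$.

\begin{lemma}\label{draw}
If $A$ has type $(K,L)$, then $\ph(A)$ is readable from $(K,0,0)$,
and its tangle is isotopic to the tangle shown by $A$.
\end{lemma}
\begin{proof}
Consider one slice. The factor $r^j$ moves the first $j$ strands to $P_1$, and
$r^{-j}$ brings them back. In between, the words $\eta,\xi,\la$ draw a cap,
a cup or a vertex in the plane $P_0\cup P_1$. In $\sm^{\pm1}$ one strand makes a
detour through $P_2$ while the other crosses the axis behind it.
This gives the required crossing.
\end{proof}

\subsection{Proof of Theorem 1a}
Let $A$ be a sliced diagram of the graph. It has type $(0,0)$, so by
Lemma~\ref{draw} the word $\ph(A)$ is balanced and encodes the graph. \qed

\subsection{The relations as isotopies}
Put $D_k=D_{k,2}=r^kd_0^ks^{-k}$, and let $\la$ have type $(k,l)$.

\begin{claim}\label{rewrite}
Modulo (1)--(2), the relations (4) and (5)--(6) with $i=2$ are equivalent,
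respectively, to
\begin{gather}
\rho(\la)=s^{-k}\la s^l,\tag{11}\\
\eta_0\la_1\xi_l=\la=\eta_k\la_1\xi_0.\tag{12}
\end{gather}
Likewise (9)--(10) become $\la D_l=D_k\la$, and $(9')$ becomes $\la\sm^{-1}=\la$.
\end{claim}
\begin{proof}
Multiplying (4) by invertible elements gives
\begin{align*}
x_{2p-1,1}s&=s^{1-p}x_{2p-1,2}d_0s^{p-1}=s^{1-p}\la s^p,\\
s^{-1}x_{2q,1}s&=s^{1-q}b_0x_{2q,2}d_0s^{q-1}=s^{-q}\la s^q,
\end{align*}
and the left sides are $\rho(\la)$. The words $u$ in (5)--(6) are $\la r^l$ and
$r^{-k}\la$, while
$$\eta_0\la_1\xi_l=a_2(\la r^l)c_2r^{-l},\qquad
  \eta_k\la_1\xi_0=r^ka_2(r^{-k}\la)c_2.$$
For the last assertion note that $D_2=r^2(r^{-1}s)^2s^{-2}=\sm^{-1}$.
\end{proof}

The two diagrams in (12) show a vertex turned in the plane by one \emph{step},
in either direction: one edge is bent down and another is bent up.

\begin{lemma}\label{sound}
If $u=v$ in $S$, then $u\approx v$.
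\end{lemma}
\begin{proof}
We check the relations without outer strands. By the symmetry of the book we may
take $i=2$. In (1)--(2) both sides are a single descending arc.
In (3) the two letters on the right are joined by an arc in $P_i$. Pushing this arc
to the axis and shrinking it to a point gives the left side.
We may now use Claim~\ref{rewrite}.

The two sides of (11) are stars in the folded plane $P_0\cup P_2$ with the same
ends, once $\la$ is moved into $P_0$ by Lemma~\ref{draw}. So they are isotopic
in this plane. By the same lemma, (12) is a plane isotopy and $(9')$ is the move R6.

In (7)--(8) one factor is elementary, so it can be drawn near $P_0$, away from
the axis. For the other factor $v$, all strands arriving in $P_0$ are outer
strands. The two factors therefore occupy disjoint vertical regions and can
exchange heights. Finally, (9)--(10) are covered by Corollary~1, whose proof in
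Subsection~5.2 is purely algebraic.
\end{proof}

In particular, $\de(w)$ depends only on the element of $S$ represented by $w$.

\section{Proofs of Theorems 1b, 1c and 2}

The following two lemmas are proved in Section~5.

\begin{lemma}\label{inv}
If sliced diagrams $A,B$ show isotopic tangles, then $\ph(A)=\ph(B)$ in $S$.
\end{lemma}

\begin{lemma}\label{str}
Let $w\in S$. For all large $N_1,N_2$, the element
$$s^{N_2}r^{N_1}\,w\,r^{-N_1-\de_1(w)}s^{-N_2-\de_2(w)}$$
equals $\ph(A)$ for some sliced diagram $A$.
\end{lemma}

\subsection{Proof of Theorem 1b}
The theorem is the case of balanced words and $\nu=0$ in the next statement.

\begin{proposition}\label{main}
Two words $u,v$ are equal in $S$ if and only if $u\approx v$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{sound}. Let $u\approx v$. Then $\de(u)=\de(v)$, so
Lemma~\ref{str} gives invertible words $g,h$ with $guh=\ph(A)$ and $gvh=\ph(B)$
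in $S$. Add strands on the right so that $A$ and $B$ have equally many top ends.
By Lemma~\ref{sound},
$$\ph(A)\approx guh\approx gvh\approx\ph(B).$$
So $A$ and $B$ show isotopic tangles by Lemma~\ref{draw}. Now Lemma~\ref{inv}
gives $guh=gvh$, and hence $u=v$.
\end{proof}

\subsection{Proof of Theorem 1c}
One pass through a word with three counters decides whether it is balanced.
The graph of a balanced word can be shrunk into a small ball and carried past any
tangle. So balanced words are central by Proposition~\ref{main}.

Conversely, let $w$ be central. Take $N$ large, and put $\nu=(2N,2N,2N)$ and
$y=a_0^Na_1^Na_2^N$. The word $y$ creates $3N$ caps and leads from the state $0$
to $\nu$. Call the $2N$ bottom ends nearest to the axis in each page
\emph{inner}. We compare two isotopic tangles:
\begin{itemize}
\item $\Ga_\nu(wy)$ consists of $\Ga_\nu(w)$ and the caps of $y$,
 and the ends of these caps are the inner ends;
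\item $\Ga_\nu(yw)$ consists of outer strands around $\Ga_0(yw)$,
 which has no top ends and has $2N+\de_i(w)$ bottom ends in $P_i$.
\end{itemize}
In the first tangle no inner end is connected to the top. The same must hold in
the second, so $\de_i(w)\geq0$ for all $i$. The same argument upside down, with
$c_0^Nc_1^Nc_2^N$ in place of $y$, gives $\de_i(w)\leq0$. Hence $\de(w)=0$.

Now erase from both tangles the components containing inner ends, and slide
the other bottom ends towards the axis. The first tangle becomes $\Ga_\nu(w)$.
The second becomes a graph $G$ without ends, surrounded by outer strands.
If $w_G$ is a code of $G$, then $w\approx w_G$.
So $w=w_G$ by Proposition~\ref{main}. \qed

\subsection{Proof of Theorem 2}
All our arguments apply to both choices of $S$. \qed

\section{Proofs of Lemmas 3 and 4}

Subsections 5.1 and 5.2 use only the relations (1)--(8).
We write $u\lra v$ for $uv=vu$, and put $e=b_2d_0d_2=r^{-1}d_0r$.

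\subsection{The two shifts agree}

\begin{claim}\label{basic}
Let $f$ be an elementary word of type $(k,l)$. Then

{\rm(a)} $\rho(f)=s^{-k}fs^l$;

{\rm(b)} $\eta_1\xi_0=1=\eta_0\xi_1$;

{\rm(c)} $f$ commutes with $e$ and with all letters of index $0$.
\end{claim}
\begin{proof}
By (3) we have $a_1=a_2d_0=\eta s$ and $c_1=b_0c_2=s^{-1}\xi$.

(a) Hence $\rho(\eta)=a_1s=\eta s^2$ and $\rho(\xi)=s^{-1}c_1=s^{-2}\xi$.
Also $\rho(\sm)=b_0d_1d_0b_1=s^{-2}\sm s^2$. For vertices use (11).

(b) By (3) again,
$$\eta c_2=(a_1s^{-1})(sc_0)=b_2,\qquad a_2\xi=(a_0s^{-1})(sc_1)=d_2.$$
So $\eta_1\xi_0=r\eta c_2=1$ and $\eta_0\xi_1=a_2\xi r^{-1}=1$.

(c) The relations (7)--(8) with $i=2$ give everything except
$\xi\lra a_0,b_0,d_0$. By (8) with $i=0$, the word $a_0b_0$ commutes with
$b_1c_1=\xi$. By (7), so does $c_0$. Applying $\rho^{-1}$ to $\eta c_2=b_2$
gives $b_0=(a_0b_0)c_0$. So $\xi$ commutes with $b_0$, with $d_0=b_0^{-1}$,
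and with $a_0=(a_0b_0)d_0$.
\end{proof}

The next claim says that strands lying to the left of a diagram may be kept in
$P_2$ just as well as in $P_1$.

\begin{claim}\label{shift}
For every sliced diagram $A$, the element $g=\ph(A)$ commutes with $d_0$,
and $rgr^{-1}=sgs^{-1}$. In particular, $f_j=s^jfs^{-j}$ for every elementary
word $f$ and all $j\geq0$.
\end{claim}
\begin{proof}
Let $C$ be the monoid of elements commuting with $d_0$ and $e$, and let $g\in C$.
Since $s=rd_0$, the elements $rgr^{-1}$ and $sgs^{-1}$ coincide; call this
element $g'$. The first expression shows that $g'$ commutes with $rer^{-1}=d_0$.
The word $t=eb_0$ commutes with $g$, and it commutes with $s$ by (8) with $i=0$.
So the second expression shows that $g'\lra t$. Since $e=td_0$, we get $g'\in C$.

By Claim~\ref{basic}c, $C$ contains the elementary words.
Therefore it contains all the $f_j$ and their products.
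\end{proof}

\subsection{Sliding a diagram to another page}
Let $A^*$ be obtained from $A$ by exchanging the numbers $j$ and $j'$ in every
slice. This is the diagram $A$ turned over about a vertical line.

\begin{claim}\label{slide}
If $A$ has type $(K,L)$, then
$$s^{-K}\ph(A)s^L=\rho(\ph(A^*)),\qquad r^{-K}\ph(A)r^L=\rho^{-1}(\ph(A^*)).$$
\end{claim}
\begin{proof}
The first formula is compatible with stacking, so let $A$ be one slice.
Then $K=j+k+j'$ and $L=j+l+j'$. By Claims~\ref{shift} and~\ref{basic}a,
$$s^{-K}f_js^L=s^{-j'}(s^{-k}fs^l)s^{j'}=s^{-j'}\rho(f)s^{j'}=\rho(f_{j'}).$$
For the second formula, write the first for $A^*$ and apply $\rho^{-1}$.
\end{proof}

Put $\beta_K^{\pm}=\sm_{K-1}^{\pm1}\cdots\sm_1^{\pm1}\sm_0^{\pm1}$. This is the
word of the braid in which strand $K+1$ moves to the first place, under the
others for $\beta_K^+$ and over them for $\beta_K^-$. Substituting
$\sm_j=s^j\sm s^{-j}$ or $\sm_j^{-1}=r^j\sm^{-1}r^{-j}$, we get telescoping products:
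\begin{equation}
\beta_K^+=s^Krs^{-K}r^{-1},\qquad \beta_K^-=r^Ksr^{-K}s^{-1}.\tag{13}
\end{equation}
Hence $\beta_K^-\,sD_Ks^{-1}=r^Ks\,d_0^Ks^{-K-1}=D_{K+1}$. By induction and
Claim~\ref{shift}, $D_K$ equals the word of a half twist on $K$ strands.

\begin{claim}\label{moves}
Let $f,g$ be elementary words, $f$ of type $(k,l)$, and let $A$ be a sliced
diagram of type $(K,L)$. Then
\begin{align}
f_0\,g_{j+l}&=g_{j+k}\,f_0\qquad(j\geq0),\tag{14}\\
\ph(A)\,\beta_L^{\pm}&=\beta_K^{\pm}\;r\ph(A)r^{-1},\tag{15}\\
\ph(A)\,D_L&=D_K\,\ph(A^*).\tag{16}
\end{align}
\end{claim}
\begin{proof}
(14) Apply $\rho$ to Claim~\ref{basic}c. It shows that $\rho(f)$ commutes with
the letters of index 2 and with $\rho(e)=srs^{-1}$. The word $g_j$ is a product of
such letters and of $(srs^{-1})^{\pm1}$. So $s^{-k}fs^l\lra g_j$, that is,
$f\,(s^lg_js^{-l})=(s^kg_js^{-k})\,f$. Now use Claim~\ref{shift}.

(15) We have $\ph(A^*)\lra d_0$, while $\rho(d_0)=r$ and $\rho^{-1}(d_0)=s^{-1}$.
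So Claim~\ref{slide} gives
$$s^{-K}\ph(A)s^L\lra r,\qquad r^{-K}\ph(A)r^L\lra s.$$
The first relation says that $\ph(A)\,s^Lrs^{-L}=s^Krs^{-K}\ph(A)$.
Multiply it by $r^{-1}$ on the right and use (13) to get (15) with the sign $+$.
The second relation gives the sign $-$ in the same way, since
$s\ph(A)s^{-1}=r\ph(A)r^{-1}$.

(16) Claim~\ref{slide} for $A^*$ reads $\rho(\ph(A))=d_1^K\ph(A^*)d_1^{-L}$.
Apply $\rho$ twice more, using the same claim each time. Since $\rho^3$ is the
identity,
\[
\ph(A)=d_2^Kd_0^Kd_1^K\;\ph(A^*)\;d_1^{-L}d_0^{-L}d_2^{-L}=D_K\ph(A^*)D_L^{-1}.
\qedhere
\]
\end{proof}

\emph{Proof of Corollary 1.}
For $A=\la$, formula (16) is (9) or (10) with $i=2$.
The other indices follow by applying $\rho$. \qed

\subsection{Proof of Lemma 3}
An equality $\ph(A)=\ph(B)$ persists when strands are added on either side and
slices are added above or below. So each move has to be checked only on the part of
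the diagram where it happens.

First let a plane isotopy take $A$ to $B$. Modify it so that a small disk around each
vertex is only translated, while the edges wind around this disk in a thin
annulus. Up to isotopy, such winding amounts to an integer number of steps.
So the modified isotopy ends at a diagram $B'$ obtained from $B$ by repeatedly
replacing a vertex with one of the two diagrams in (12). Thus $\ph(B')=\ph(B)$.

In general position, the isotopy from $A$ to $B'$ changes the slicing only by the
three usual events (see \cite{Tu}):
\begin{itemize}
\item Two elementary pieces exchange heights. This is (14).
\item A neighbouring maximum and minimum appear or cancel.
 This is Claim~\ref{basic}b.
\item An extremum passes through a crossing. The required identities are
 $\eta_0\sm_1^{\pm1}=\eta_1\sm_0^{\mp1}$ and
 $\sm_1^{\mp1}\xi_0=\sm_0^{\pm1}\xi_1$. They are (15) for the cap and the cup.
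\end{itemize}
Hence $\ph$ is invariant under plane isotopy, and we may slice each Reidemeister move
as we like.

The move R1 is $\eta\sm^{\pm1}=\eta$, which is (16) for the cap.
The move R2 is $\sm^{\pm1}\sm^{\mp1}=1$. The move R3 is (15) for a crossing.
Let $A$ be a diagram of a single vertex, without crossings, with any division of its
edges into upper and lower ones. Then (15) is R4. Since $A^*$ is plane isotopic to
$A$, formula (16) is R5. Finally, in $NSG_n$ the move R6 is $\la\sm^{\pm1}=\la$,
because by (12) any two adjacent edges can be made the first two lower ones.
This relation is $(9')$ by Claim~\ref{rewrite}. \qed

\subsection{Proof of Lemma 4}
The elements $r^{\pm1},s^{\pm1}$ and the elementary words generate $S$. Indeed,
the monoid they generate contains all letters of index 2, and it is invariant under
$\rho$ by Claim~\ref{basic}a. If the lemma holds for $u$ and $v$, then it holds for $uv$:
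the inner powers of $r$ and $s$ cancel, and the two diagrams can be stacked after
adding strands on the right. So it is enough to check the generators.

For $w=r^{\pm1}$ the element in question is $1$. For an elementary word $f$ it is
$f_{N_1+N_2}$ by Claim~\ref{shift}. For $w=s$ it is
$s^{N_2}\beta_{N_1}^-s^{-N_2}$ by (13), and this is the word of a braid
by Claim~\ref{shift}. For $w=s^{-1}$ it is the inverse of such a word. \qed

\section{Recognition of central elements}

We use two facts about compact 3-manifolds. By Dehn's lemma \cite{Pa}, a simple
closed curve in the boundary that is contractible in the manifold bounds an
embedded disk. Also, the word problem in their fundamental groups is solvable by a
single algorithm; see \cite{AFW}.

\begin{proposition}\label{alg}
{\rm(a)} It is decidable whether a word represents a central element of $S$.

{\rm(b)} A balanced word encoding a knot can be transformed in linear time into a
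word that is central if and only if the knot is trivial.
\end{proposition}
\begin{proof}
By Theorem~1c and Proposition~\ref{main}, $w$ is central if and only if
$\Ga_\nu(w)$ is isotopic to vertical strands together with a graph
in a ball disjoint from them.

(a) First check that the components with ends are arcs $L_j$, each joining a top
end to the bottom end directly below it. If this fails, $w$ is not central.
Enclose the tangle in a solid cylinder, and let $X$ be the exterior of the tangle in
it. Close up the $L_j$ by disjoint arcs $\gamma_j$ on the boundary of the cylinder.
Here $\gamma_j$ goes to the rim, descends vertically, and returns underneath its
first part. Let $\ell_j\subset\partial X$ be the curve that follows $L_j\cup\gamma_j$
and has linking number zero with it.

If $w$ is central, every $\ell_j$ is contractible in $X$. Conversely, if they are
all contractible, they bound embedded disks, which can be made disjoint by surgery on
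innermost circles. Across these disks the $L_j$ move to the $\gamma_j$, leaving the
other components in a ball. So $w$ is central. Thus centrality reduces to the word
problem in $\pi_1(X)$.

(b) The given word starts with some $a_i$. After a shift of indices it is $a_2v$.
Read $w=a_1vb_0$ from the state $(0,1,0)$. The single strand runs through the knot,
cut open at its highest point, and then descends as an outer strand in $P_2$ and
returns to $P_1$. So the tangle is one strand with the given knot tied in it.
By the criterion above, $w$ is central exactly when this knot is trivial.
\end{proof}

We know of no linear algorithm for recognizing the unknot; see \cite{La} for
recent work on this problem.

\end{document}
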